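\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Multifractal complex dimensions and an explicit formula for nonlinear cookie cutter sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lapidus and Rock asked whether zeta functions of multifractal measures can be continued, and whether their singularities describe oscillations, as the complex dimensions of a fractal string do. We answer this for Baker's multifractal zeta function on nonlinear cookie cutter sets. For every nonlinear analytic system, every analytic potential, and every regularity in the interior of the spectrum with at most one exception, the function continues to a larger half plane apart from a discrete set of square root branch points. The multifractal counting function is a sum over these points with a power saving error. We locate the branch points, and show that for Bernoulli measures there are infinitely many.
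\end{abstract}

\section{Introduction}
\subsection{Cookie cutter sets and multifractal analysis}
We first fix the setting. Let $I_1,\ldots,I_k$, $k\geq 2$, be disjoint closed subintervals of $[0,1]$, and let $T$ map each of them onto $[0,1]$ by a $C^2$ diffeomorphism with $|T'|>1$. Write $g_j:[0,1]\to I_j$ for the inverse branches and $\rho=\max_j\|g_j'\|_\infty<1$. For a word $w=w_1\cdots w_n$ put $g_w=g_{w_1}\circ\cdots\circ g_{w_n}$. The interval $I_w=g_w([0,1])$ is a basic set of order $n=|w|$, and the cookie cutter set is
$$\Lambda=\bigcap_{n\geq1}\bigcup_{|w|=n}I_w.$$
Let $\phi=-\log|T'|$. Let $\psi$ be a real $C^1$ function on $\bigcup_jI_j$ with pressure $P(\psi)=0$, and let $\mu$ be its $T$-invariant Gibbs measure. When $\psi=\log p_j$ on $I_j$ for a probability vector $(p_j)$, we call $\mu$ a Bernoulli measure.

The Hausdorff multifractal spectrum of $\mu$ is
$$\delta_\alpha=\dim_{\mathrm H}\Big\{x\in\Lambda:\lim_{r\to0}\frac{\log\mu(B_r(x))}{\log r}=\alpha\Big\}.$$
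Put $\psi_\alpha=\psi-\alpha\phi$. We call $\alpha$ \emph{interior} if the integrals of $\psi_\alpha$ against $T$-invariant probability measures take both signs. For interior $\alpha$ there is a unique $\xi_\alpha\in\R$ such that
\begin{equation}\label{formalism}
P(\delta_\alpha\phi+\xi_\alpha\psi_\alpha)=0\quad\textrm{and}\quad\int\psi_\alpha\,dm=0,
\end{equation}
where $m$ is the Gibbs measure of $\delta_\alpha\phi+\xi_\alpha\psi_\alpha$; see \cite[Theorem 21.1]{Pe} and \cite[Section 3.3]{Ba}. With $\chi=-\int\phi\,dm$, the number $\delta_\alpha\chi$ is the entropy of $m$. In particular $\delta_\alpha>0$.

\subsection{Geometric and multifractal zeta functions}
The geometric zeta function of a fractal string does more than detect a dimension. Under suitable hypotheses it continues beyond its abscissa of convergence, and the counting function of the lengths is given by an explicit formula, a sum over the poles. These poles are the complex dimensions of Lapidus and van Frankenhuijsen \cite{LF}.

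Lapidus and Rock \cite[Section 6]{LR} asked for the same theory for multifractals. They asked where the relevant zeta functions continue, what their poles are, and which oscillations they capture. Complex dimensions were found in \cite{ELMR} for certain measures with an affine structure. Olsen \cite{Ol} obtained explicit formulas for the moments of self-similar measures. For nonlinear systems, Mijovi\'c and Olsen \cite{MO} recovered very general spectra as abscissae of convergence. We work with the following function, introduced by Baker \cite{Ba}.

\begin{mydef}
Fix $0<a<b$, and let $W_\alpha$ be the set of nonempty words $w$ with $a|I_w|^\alpha\leq\mu(I_w)\leq b|I_w|^\alpha$. The multifractal zeta function and counting function of regularity $\alpha$ are
$$\zeta_\alpha(s)=\sum_{w\in W_\alpha}|I_w|^s,\qquad N_\alpha(x)=\#\{w\in W_\alpha:|I_w|\geq1/x\}.$$
\end{mydef}

Baker proved that for interior $\alpha$ the product $(\sigma-\delta_\alpha)^{1/2}\zeta_\alpha(\sigma)$ stays bounded as $\sigma\downarrow\delta_\alpha$, and stays away from zero if the window $[a,b]$ is large enough. So $\zeta_\alpha$ is not meromorphic at $\delta_\alpha$, and poles cannot serve as its complex dimensions. To our knowledge no continuation of $\zeta_\alpha$ has been obtained for any nonlinear system. We show that a theory of complex dimensions exists for such systems, with branch points in place of poles.

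For a real $C^1$ function $f$ on $\bigcup_jI_j$ and a sequence $\mathbf i=(i_1,i_2,\ldots)$ in $\{1,\ldots,k\}$, put
$$X_{\mathbf i}f=\sum_{n\geq1}(f\circ g_{i_n\cdots i_1})'.$$
The series converges uniformly on $[0,1]$. We call $f$ \emph{nonlinear} if $X_{\mathbf i}f(x)\neq X_{\mathbf j}f(x)$ for some $\mathbf i,\mathbf j$ and some $x\in\Lambda$. We call $f$ \emph{linear} if $f=c+u\circ T-u$ on $\Lambda$, where $u$ is Lipschitz and $c$ takes a constant value $c_j$ on each $I_j$. For real analytic $T$ and $f$ exactly one of these holds (Lemma \ref{dichotomy}). We identify functions that are constant on each $I_j$ with vectors in $\R^k$ or $\mathbb C^k$.

\begin{mydef}
\emph{Condition N} holds if every nonzero linear combination of $\phi$ and $\psi$ is nonlinear. \emph{Condition R} holds if $\phi$ is nonlinear and $\psi-\beta\phi$ is linear for some $\beta\neq\alpha$. In the second case $c=(c_1,\ldots,c_k)$ denotes the vector attached to $\psi-\beta\phi$.
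\end{mydef}

If $\phi$ is nonlinear, then every Bernoulli measure satisfies Condition R for all interior $\alpha$, with $\beta=0$ and $c_j=\log p_j$. Our main results are Theorems \ref{main} and \ref{location}.

\begin{thm}\label{main}
Let $\alpha$ be interior, and suppose Condition N or Condition R holds. There are $\tau_0>0$, $\epsilon\in(0,\tau_0^2)$ and a set
$$\mathcal D_\alpha\subset\{s:\delta_\alpha-\epsilon<\re s\leq\delta_\alpha\},$$
which contains $\delta_\alpha$ and whose points have uniformly separated imaginary parts, such that the following hold for all $0<a<b$.
\begin{enumerate}
\item There are holomorphic functions $B_\omega(\tau)=O(|\omega|^{-1/2})$ on $|\tau|<2\tau_0$ such that, for $x\geq1$,
\begin{equation}\label{explicit}
N_\alpha(x)=\sum_{\omega\in\mathcal D_\alpha}\int_{-\tau_0}^{\tau_0}\frac{x^{\omega-\tau^2}}{\omega-\tau^2}B_\omega(\tau)\,d\tau+O(x^{\delta_\alpha-\epsilon}).
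\end{equation}
The series converges absolutely. The implied constants are uniform for $a,b$ in a compact subset of $(0,\infty)$.
\item The function $\zeta_\alpha$ continues holomorphically to the half plane $\re s>\delta_\alpha-\epsilon$ cut along the rays $\omega-[0,\infty)$, $\omega\in\mathcal D_\alpha$. Near the cut at $\omega$,
$$\zeta_\alpha(s)=\frac{A_\omega(s)}{(s-\omega)^{1/2}}+f_\omega(s),$$
where $A_\omega$ and $f_\omega$ are holomorphic across the cut. Moreover $A_\omega(\omega)=\pi B_\omega(0)$ and $A_{\delta_\alpha}(\delta_\alpha)>0$.
\end{enumerate}
\end{thm}

We call the points of $\mathcal D_\alpha$ the complex dimensions of regularity $\alpha$. If $\lambda(s,q)$ is the leading eigenvalue of the Ruelle operator of $s\phi+q\psi_\alpha$, then (\ref{formalism}) says that $(\delta_\alpha,\xi_\alpha)$ solves
$$\lambda(s,q)=1,\qquad\partial_q\lambda(s,q)=0.$$
The complex dimensions will be the first coordinates of complex solutions of the same two equations. They therefore come from a complex form of the Legendre transform.

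\begin{thm}\label{location}
In Theorem \ref{main}, $\epsilon$ can be chosen so that the following hold.
\begin{enumerate}
\item Under Condition N, $\mathcal D_\alpha=\{\delta_\alpha\}$.
\item Under Condition R, let $d$ be the rank of the group generated by $c_1,\ldots,c_k$. If $d=1$ and this group is $\ell\Z$, then
$$\mathcal D_\alpha=\delta_\alpha+\frac{2\pi i(\alpha-\beta)}{\ell}\Z.$$
If $d\geq2$, then $\delta_\alpha$ is the only point of $\mathcal D_\alpha$ with real part $\delta_\alpha$. There is $C>0$ such that for each $\gamma\in(0,\epsilon]$ and all large $Y$,
$$C^{-1}\gamma^{\frac{d-1}2}Y\leq\#\{\omega\in\mathcal D_\alpha:\re\omega>\delta_\alpha-\gamma,\ |\im\omega|\leq Y\}\leq C\gamma^{\frac{d-1}2}Y.$$
\item If $\mu$ is a Bernoulli measure, then $A_\omega(\omega)\neq0$ for every $\omega\in\mathcal D_\alpha$, except possibly when $\xi_\alpha=0$ and $b/a$ lies in a certain countable set.
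\end{enumerate}
\end{thm}

\begin{cor}\label{analytic}
Let $T$ and $\psi$ be real analytic on each $I_j$, and suppose $\phi$ is not cohomologous to a locally constant function. Then Theorems \ref{main} and \ref{location} apply to every interior $\alpha$, with at most one exception.
\end{cor}

\begin{example}
Let $\Lambda$ be the set of continued fractions with digits $1$ and $2$, after rescaling its convex hull to $[0,1]$. The two fixed points have multipliers of modulus $((1+\sqrt5)/2)^2$ and $(1+\sqrt2)^2$. The orbit of period two has multiplier $(2+\sqrt3)^2$, which is not their product. Hence $\phi$ is nonlinear. Let $\mu$ be the $(p,1-p)$ Bernoulli measure, and take $\xi_\alpha\neq0$. For $p=1/2$ the singularities of $\zeta_\alpha$ in a strip are exactly the branch points $\delta_\alpha+2\pi i\alpha n/\log2$, $n\in\Z$. If $\log p/\log(1-p)$ is irrational, there are branch points arbitrarily close to the line $\re s=\delta_\alpha$, but only one on it.
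\end{example}

The proof passes through a zeta function of two variables, introduced in section 2. In section 3 we continue it to a region that is unbounded in both imaginary directions, and prove Theorem \ref{main}. Theorem \ref{location} is proved in section 4. Section 5 gives asymptotic consequences, and section 6 describes the cases we do not cover.

Several ingredients are adapted from earlier work. The cancellation argument is Dolgopyat's \cite{Do}, developed for Cantor sets by Naud \cite{Na} and for two complex parameters by Petkov and Stoyanov \cite{PS}. The square root singularity at the real saddle point goes back to Katsuda and Sunada \cite{KS} and Sharp \cite{Sh}. Expansions in powers of $1/\log x$ for closed orbits in a homology class are due to Anantharaman \cite{An} and to Pollicott and Sharp \cite{PoS}. Leading asymptotics for related counts in tubes appear in \cite{CO}. Under Condition R the spectral gap fails along a whole line of frequencies. The main additional step here is to sum the contributions of the infinitely many complex saddle points near that line.

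\subsection{Ergodic Theory}
Our operators act on Lipschitz functions on $\Lambda$, with norm $\|v\|=\|v\|_\infty+|v|_{\mathrm{Lip}}$. We write $f^n=f+f\circ T+\cdots+f\circ T^{n-1}$. For a Lipschitz function $F$ the Ruelle operator is
$$L_Fv(x)=\sum_je^{F(g_jx)}v(g_jx).$$
The following facts are in \cite[Chapters 2--4]{PP}. They hold on the Lipschitz space because there the essential spectral radius is at most $\rho e^{P(\re F)}$, by the Lasota--Yorke inequality and \cite{He}.

\begin{thm}\label{RPF}
If $F$ is real, then $e^{P(F)}$ is a simple eigenvalue of $L_F$ with a positive eigenfunction, and the rest of the spectrum lies in a smaller disc. If $F$ is complex, the spectral radius is at most $e^{P(\re F)}$. If the number $e^{P(\re F)}$ belongs to the spectrum, then $\im F$ is cohomologous to a continuous function with values in $2\pi\Z$.
\end{thm}

Near a real $F$ the leading eigenvalue and its projection depend holomorphically on the potential, and this extends $P$. If $m_F$ is the Gibbs measure of $F$, then
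\begin{equation}\label{taylor}
P(F+iX)=P(F)+i\int X\,dm_F-\tfrac12V(X)+O(\|X\|^3).
\end{equation}
Here $V$ is a quadratic form, the asymptotic variance. For real $X$ it is nonnegative, and vanishes only if $X$ is cohomologous to a constant. We also use the Gibbs property and bounded distortion without comment. They give
\begin{equation}\label{gibbs}
\sum_{|w|=n}|I_w|^{\sigma_1}\mu(I_w)^{\sigma_2}\asymp e^{nP(\sigma_1\phi+\sigma_2\psi)},
\end{equation}
uniformly for $(\sigma_1,\sigma_2)$ in a bounded subset of $\R^2$.

\begin{lem}\label{dichotomy}
A nonlinear function is not cohomologous to a locally constant function on $\Lambda$. If $T$ and $f$ are real analytic, then $f$ is either linear or nonlinear.
\end{lem}
\begin{proof}
Suppose $f-(u\circ T-u)$ is locally constant, with $u$ continuous. For nearby $x,y\in\Lambda$, telescoping gives
$$\int_y^xX_{\mathbf i}f=\sum_{n\geq1}\big(f(g_{i_n\cdots i_1}x)-f(g_{i_n\cdots i_1}y)\big)=u(x)-u(y).$$
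Since $\Lambda$ is perfect, $X_{\mathbf i}f(x)$ does not depend on $\mathbf i$.

In the analytic case the maps $g_j$ contract a thin convex complex neighbourhood of $[0,1]$ into itself, so each $X_{\mathbf i}f$ is analytic. If $f$ is not nonlinear, these functions agree on $\Lambda$, and hence on $[0,1]$. Let $u$ be a primitive of their common value. Taking $i_1=j$ gives $u'=(f\circ g_j+u\circ g_j)'$. Thus $f-(u\circ T-u)$ is constant on $I_j$.
\end{proof}

Corollary \ref{analytic} follows at once. Either Condition N holds, or $\psi-\beta\phi$ is linear for some $\beta$, and then Condition R holds for all $\alpha\neq\beta$.

\section{Zeta functions}
From now on $\alpha$ is interior, Condition N or R holds, and we write $\delta=\delta_\alpha$, $\xi=\xi_\alpha$. Under Condition R we replace $\psi$ by the cohomologous function $\beta\phi+c$. This does not change $\mu$. Since $\alpha$ is interior, $c\neq0$.

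We use a zeta function of the kind considered by L\'evy V\'ehel and Mendivil \cite{LM}, but with complex arguments. Including the empty word, for which $I_w=[0,1]$, put
$$Z_n(s,q)=\sum_{|w|=n}|I_w|^{s-\alpha q}\mu(I_w)^q,\qquad Z(s,q)=\sum_{n\geq0}Z_n(s,q).$$
Let $L_{s,q}=L_{s\phi+q\psi_\alpha}$ and $p(s,q)=P(\re s\,\phi+\re q\,\psi_\alpha)$. By (\ref{gibbs}) the series converges absolutely when $p(s,q)<0$. This includes the set $\re s>\delta$, $\re q=\xi$. The real parts of $s$ and $q$ will always stay in a bounded set.

Let $h>0$ satisfy $L_\psi h=h$. The next proposition expresses $Z$ exactly in terms of the Ruelle operator. The telescoping argument is that of Ruelle's lemma for periodic orbits \cite{Ru}.

\begin{prop}\label{functional}
There are linear functionals $D_n=D_n(s,q)$, entire in $(s,q)$, with
$$|D_nv|\leq C(1+|s|+|q|)\rho^ne^{np(s,q)}\|v\|_\infty,\qquad Z_N=\sum_{n=0}^ND_n(L_{s,q}^{N-n}h^q).$$
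Hence $D=\sum_nD_n$ is holomorphic and has norm $O(1+|s|+|q|)$ where $p(s,q)<\frac12|\log\rho|$. For $p(s,q)<0$,
\begin{equation}\label{resolvent}
Z(s,q)=D\big((1-L_{s,q})^{-1}h^q\big).
\end{equation}
\end{prop}
\begin{proof}
Fix $x_0\in\Lambda$ and put
$$x_w=g_w(x_0),\qquad z_w=|I_w|^{s-\alpha q}\Big(\frac{\mu(I_w)}{h(x_w)}\Big)^q,\qquad E_nv=\sum_{|w|=n}z_wv(x_w).$$
Then $Z_N=E_N(h^q)$. We have
$$|I_{jw}|=\int_{I_w}e^{\phi(g_jx)}\,dx,\qquad\mu(I_{jw})=\int_{I_w}e^{\psi(g_jx)}\frac{h(g_jx)}{h(x)}\,d\mu(x).$$
Both integrands have Lipschitz logarithms. So there are real numbers $e_w,e_w'=O(\rho^{|w|})$, independent of $s$ and $q$, such that
$$z_{jw}=z_w\exp\big((s\phi+q\psi_\alpha)(x_{jw})+(s-\alpha q)e_{jw}+qe'_{jw}\big).$$
Put $D_0=E_0$ and $D_n=E_n-E_{n-1}L_{s,q}$. For $n\geq1$ this gives
\begin{equation}\label{Dn}
D_nv=\sum_{|w|=n}z_w\big(1-e^{-(s-\alpha q)e_w-qe_w'}\big)v(x_w).
\end{equation}
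The bound follows from (\ref{gibbs}). Finally $E_N=\sum_{n\leq N}D_nL_{s,q}^{N-n}$, and summing over $N$ gives (\ref{resolvent}).
\end{proof}

\section{Analysis of $Z$ and a proof of Theorem \ref{main}}
\subsection{Spectral properties at high frequency}
We need Dolgopyat's estimate uniformly in the direction of the frequency, and uniformly under twisting by locally constant phases. We therefore give the proof. Put $F_\sigma=\sigma\phi+\xi\psi_\alpha$.

\begin{prop}\label{dolgopyat}
Let $\mathcal C$ be a $C^1$-compact set of nonlinear functions. There are $C,\eta_0,\epsilon_0>0$ such that
$$\|L^n_{F_\sigma+i\eta f+i\theta}\|\leq C\eta^2e^{n(P(F_\sigma)-\epsilon_0)}$$
for all $n\geq0$, $|\sigma-\delta|\leq1$, $f\in\mathcal C$, $\eta\geq\eta_0$ and $\theta\in\R^k$.
\end{prop}
\begin{proof}
Conjugate by the positive eigenfunction of $L_{F_\sigma}$ and divide by the eigenvalue. This replaces $L_{F_\sigma}$ by an operator $M$ with $M1=1$ and $M^*m_\sigma=m_\sigma$, where $m_\sigma$ is the Gibbs measure. It replaces the twisted operator by an operator $\mathcal L$ with
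$$\mathcal L^Nv=\sum_{|w|=N}p_we^{i\Theta_w}\,v\circ g_w,\qquad M^Nv=\sum_{|w|=N}p_w\,v\circ g_w.$$
Here $\Theta_w-\eta f^N\circ g_w$ is constant. For some $C_1\geq1$ we have $|\log p_w|_{\mathrm{Lip}}\leq C_1$ and $|\Theta_w'|\leq C_1\eta$. All constants below, including those of the spectral gap of $M$, are uniform in $\sigma,f,\eta,\theta$. For $\eta\geq1$ we get the Lasota--Yorke inequality
\begin{equation}\label{LY}
|\mathcal L^nv|_{\mathrm{Lip}}\leq C\eta\|v\|_\infty+\rho^n|v|_{\mathrm{Lip}}.
\end{equation}

\medskip\noindent\textbf{Step 1.} \textit{Two branches with different phases.}
For $f\in\mathcal C$ choose $\mathbf i,\mathbf j$ and a basic set $I_u$ on which $X_{\mathbf i}f-X_{\mathbf j}f$ does not vanish. By compactness, finitely many choices serve for all $f$, with a uniform lower bound. For large $N$ and $n=N-|u|$, put $w_1=i_n\cdots i_1u$, $w_2=j_n\cdots j_1u$ and $\Theta=\Theta_{w_1}-\Theta_{w_2}$. The terms coming from the common ending $u$ cancel. Hence
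$$b_1\eta\leq|\Theta'|\leq2C_1\eta\quad\textrm{on }[0,1],$$
where $b_1>0$ is independent of $N$.

A \emph{cell} is the intersection of $\Lambda$ with a maximal basic set of length at most $(2C_1\eta)^{-1}$. The cells partition $\Lambda$, have diameter comparable to $1/\eta$, and each $g_w$ maps a cell into a cell. Every cell contains points $x_1,x_2$ with
$$b_2\leq|\Theta(x_1)-\Theta(x_2)|\leq1,$$
for a fixed $b_2>0$. Divide each cell into the basic sets $n_0$ levels below it, which we call \emph{subcells}. Here $n_0$ is fixed so that $\Theta$ varies by at most $b_2/16$ on a subcell. For a fixed $b_3>0$, distinct subcells of a cell are at distance at least $b_3/\eta$, and each has at least $b_3$ times the $m_\sigma$-measure of the cell. None of these constants depends on $N$.

Call a pair $(v,H)$ \emph{admissible} if $H>0$, $|v|\leq H$, and
$$|v(x)-v(y)|\leq A\eta|x-y|H(y),\qquad H(x)\leq e^{A\eta|x-y|}H(y)$$
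whenever $x,y$ lie in the same cell. We choose $A$ large in Step 3. We then choose $N$ so that $\varepsilon=A\rho^N$ is small, and finally a small $\gamma>0$.

\medskip\noindent\textbf{Step 2.} \textit{Cancellation on a subcell.}
Let $(v,H)$ be admissible, and put $U_w=p_we^{i\Theta_w}v\circ g_w$ and $H_w=p_wH\circ g_w$. For $x,y$ in a cell $Q$ and $|w|=N$,
\begin{equation}\label{slow}
H(g_wx)\leq e^\varepsilon H(g_wy),\qquad|v(g_wx)-v(g_wy)|\leq\varepsilon H(g_wy).
\end{equation}
We claim that there are a subcell $Q'$ and $w_*\in\{w_1,w_2\}$ with
\begin{equation}\label{cancel}
|U_{w_1}+U_{w_2}|\leq H_{w_1}+H_{w_2}-\gamma H_{w_*}\quad\textrm{on }Q'.
\end{equation}
If $|v|\leq H/2$ somewhere on $g_{w_i}(Q)$, then (\ref{slow}) gives $|v|\leq3H/4$ on all of $g_{w_i}(Q)$, and we take $w_*=w_i$.

Otherwise the argument of each $v\circ g_{w_i}$ varies by at most $4\varepsilon$ on $Q$. Take $8\varepsilon\leq b_2/4$. At one of the points $x_1,x_2$ the argument of $U_{w_1}/U_{w_2}$ is then at distance at least $3b_2/8$ from $2\pi\Z$. On the subcell $Q'$ containing that point the distance is at least $b_2/16$. So for a fixed $b_4\in(0,1)$,
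$$|U_{w_1}+U_{w_2}|\leq H_{w_1}+H_{w_2}-b_4\min(H_{w_1},H_{w_2})\quad\textrm{on }Q'.$$
The ratio $H_{w_1}/H_{w_2}$ varies by a bounded factor on $Q$. Choosing $w_*$ to give the minimum at one point proves (\ref{cancel}).

\medskip\noindent\textbf{Step 3.} \textit{Iteration.}
Let $J=1-\gamma$ on the union of the sets $g_{w_*}(Q')$, and $J=1$ elsewhere. Put $\widetilde H=M^N(JH)$. By (\ref{cancel}), $|\mathcal L^Nv|\leq\widetilde H$.

If $x,y$ are in one cell and $J(g_wx)\neq J(g_wy)$, then $|x-y|\geq b_3/\eta$. So on each cell $\log\widetilde H$ is Lipschitz with constant $C_1+\varepsilon\eta+2\gamma\eta/b_3$. For $\varepsilon\leq1$ we also have
$$|U_w(x)-U_w(y)|\leq C_2\eta|x-y|H_w(y),$$
with $C_2$ depending only on $C_1$, and $\sum_wH_w\leq2\widetilde H$. Thus $(\mathcal L^Nv,\widetilde H)$ is admissible if $A\geq\max(C_1+2,2C_2)$ and $2\gamma\leq b_3$.

By the Cauchy--Schwarz inequality, $\widetilde H^2\leq M^N(J^2)M^N(H^2)$. The first factor is at most $1$, and is at most $1-\gamma\min_wp_w$ on each $Q'$. The second factor varies by a bounded ratio on each cell. Therefore
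$$\int\widetilde H^2\,dm_\sigma\leq(1-\gamma')\int H^2\,dm_\sigma$$
for a fixed $\gamma'>0$.

If $\|v\|\leq1$, then $(v,1)$ is admissible. Iterating, $\int|\mathcal L^nv|\,dm_\sigma$ decays exponentially in $n$, while $\|\mathcal L^nv\|\leq C\eta$ by (\ref{LY}). The spectral gap of $M$ now gives, for a fixed $\epsilon'>0$,
$$\|\mathcal L^{2n}v\|_\infty\leq\big\|M^n|\mathcal L^nv|\big\|_\infty\leq C\eta e^{-\epsilon'n}.$$
Applying (\ref{LY}) to $n$, $n+1$ or $n+2$ further iterates completes the proof.
\end{proof}

\subsection{The analytic domain of $Z$}
Write $s=\sigma+iv$ and $q=\xi+it$. The imaginary part of $s\phi+q\psi_\alpha$ is $v\phi+t\psi_\alpha$. Under Condition N we define the \emph{frequency} of $(s,q)$ to be $(v,t)\in\R^2$. Under Condition R the imaginary part equals $\eta\phi+tc$, where $\eta=v-(\alpha-\beta)t$. We then define the frequency to be
$$(\eta,tc)\in\R\times(\R^k/2\pi\Z^k).$$
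In both cases $L_{s,q}$ depends only on $\sigma$ and the frequency.

\begin{lem}\label{away}
For every open neighbourhood $\mathcal U$ of the zero frequency there is $\epsilon'>0$ with the following property. If $\delta-\epsilon'\leq\sigma\leq\delta+1$ and the frequency is outside $\mathcal U$, then $1-L_{s,q}$ is invertible, and (\ref{resolvent}) continues $Z$ with
$$|Z(s,q)|\leq C(1+|v|+|t|)^4.$$
\end{lem}
\begin{proof}
Take $\epsilon'$ so small that $P(F_\sigma)<\frac12\min(\epsilon_0,|\log\rho|)$. For large frequencies apply Proposition \ref{dolgopyat}. We take $\mathcal C=\{v\phi+t\psi_\alpha:v^2+t^2=1\}$ under Condition N, and $\mathcal C=\{\pm\phi\}$ under Condition R. This bounds the inverse by $C(1+|v|+|t|)^2$.

The remaining frequencies outside $\mathcal U$ form a compact set. It is therefore enough to prove invertibility for them when $\sigma\geq\delta$. For $\sigma>\delta$ the spectral radius is less than one. For $\sigma=\delta$, if $1$ is in the spectrum, then the imaginary part of the potential is cohomologous to a locally constant function with values in $2\pi\Z$. Under Condition N, Lemma \ref{dichotomy} gives $v=t=0$. Under Condition R it gives $\eta=0$, and evaluation at the $k$ fixed points of $T$ shows that the second coordinate of the frequency is zero too.

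The bound on $Z$ follows from Proposition \ref{functional} and $\|h^q\|=O(1+|q|)$.
\end{proof}

\subsection{Poles and saddle points}
Consider the potential $s\phi+q\psi_\alpha+i\theta$ for $\theta\in\mathbb C^k$. There is $r\in(0,1)$ such that, when $|s-\delta|,|q-\xi|,|\theta|\leq r$, its Ruelle operator splits holomorphically as $\lambda\Pi+R$. Here $\Pi$ is a rank one projection, $\Pi R=R\Pi=0$, and $\|R^n\|$ decays exponentially at a uniform rate. We take $r$ so small that $p(s,q)<\frac12|\log\rho|$ on this set.

At $(\delta,\xi,0)$ we have $\lambda=1$, $\partial_s\lambda=-\chi$ and $\partial_q\lambda=0$. After reducing $r$, and for $|q-\xi|,|\theta|\leq r'$ with $r'$ much smaller than $r$, we can write
$$1-\lambda=(s-S(q,\theta))\,\Upsilon(s,q,\theta).$$
The functions $S$ and $\Upsilon$ are holomorphic, $|S-\delta|\leq r/4$, and $\Upsilon$ is bounded away from zero. Solving $\lambda=1$ by means of (\ref{taylor}) gives
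\begin{equation}\label{Sexp}
S(\xi+it,\theta)=\delta+i\bar\theta-\frac{1}{2\chi}V(\bar\theta\phi+t\psi_\alpha+\theta)+O(|t|^3+|\theta|^3),
\end{equation}
where $\bar\theta=\chi^{-1}\int\theta\,dm$. Since $\alpha$ is interior, $V_\alpha=V(\psi_\alpha)$ is positive. So $\xi$ is a nondegenerate critical point of $S(\cdot,0)$.

The holomorphic Morse lemma with parameters now gives holomorphic functions $\Omega(\theta)$ and $Q(\tau,\theta)$, defined near zero, such that
\begin{equation}\label{morse}
S(Q(\tau,\theta),\theta)=\Omega(\theta)-\tau^2,\qquad Q(0,0)=\xi,\qquad\partial_\tau Q(0,0)=i\sqrt{2\chi/V_\alpha}.
\end{equation}
In particular $\Omega(0)=\delta$.

\begin{lem}\label{quadratic}
Under Condition R, for small $\theta\in\R^k$ orthogonal to $c$,
$$\delta-\re\Omega(\theta)\asymp|\theta|^2,\qquad\im\Omega(\theta)=O(|\theta|).$$
\end{lem}
\begin{proof}
The critical point in $t$ of the quadratic term in (\ref{Sexp}) is real and linear in $\theta$. It differs from the true critical point by $O(|\theta|^2)$. Hence
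$$\Omega(\theta)=\delta+i\bar\theta-\frac1{2\chi}\min_{t\in\R}V(\bar\theta\phi+t\psi_\alpha+\theta)+O(|\theta|^3).$$
The minimum is a nonnegative quadratic form in $\theta$. Suppose it vanishes. Then for some $t$ the function
$$\bar\theta\phi+t\psi_\alpha+\theta=(\bar\theta+t(\beta-\alpha))\phi+tc+\theta,$$
which has integral zero, is cohomologous to zero. By Lemma \ref{dichotomy} the coefficient of $\phi$ vanishes. Evaluation at the fixed points gives $\theta=-tc$, so $\theta=0$.
\end{proof}

Under Condition R the zero frequency is approached again and again as $t\to\infty$. For $\nu\in\Z^k$ put
$$t_\nu=\frac{2\pi\langle\nu,c\rangle}{|c|^2},\qquad\theta_\nu=t_\nu c-2\pi\nu,\qquad v_\nu=(\alpha-\beta)t_\nu.$$
The vector $\theta_\nu$ is orthogonal to $c$. For a small $\kappa\in(0,1)$, to be chosen below, we call $\nu$ \emph{resonant} if $|\theta_\nu|\leq\kappa$. Distinct resonant indices satisfy $|t_\nu-t_{\nu'}|\geq(2\pi-2\kappa)/|c|$. Under Condition N the only resonant index is by definition $\nu=0$, with $t_0=v_0=0$ and $\theta_0=0$. In both cases
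$$L_{s+iv_\nu,\,q+it_\nu}=L_{s\phi+q\psi_\alpha+i\theta_\nu}.$$
So for $q$ near $\xi+it_\nu$ and $|s-\delta-iv_\nu|\leq r$, formula (\ref{resolvent}) continues $Z(\cdot,q)$ with at most a simple pole. The pole and its residue are
$$s_\nu(q)=iv_\nu+S(q-it_\nu,\theta_\nu),\qquad\mathcal R_\nu(q)=D(\Pi h^q)/\Upsilon.$$
The obvious bound on the residue is $O((1+|t_\nu|)^2)$. This is too weak to sum over $\nu$, and we improve it as follows.

\begin{lem}\label{residue}
If $r'$ is small enough and $\kappa\leq r'$, then
$$|\mathcal R_\nu(q)|\leq C(1+|t_\nu|)^{1/2}$$
for resonant $\nu$ and $|q-\xi-it_\nu|\leq r'$. Moreover $\mathcal R_0(\xi)=Z_\infty/\chi$, where $Z_\infty=\lim_nZ_n(\delta,\xi)>0$.
\end{lem}
\begin{proof}
At $s=s_\nu(q)$ we have $\lambda=1$, so $L_{s,q}^n-\Pi$ decays exponentially. By Proposition \ref{functional} there is $\rho_1<1$, independent of $r'$, with
$$|Z_N(s,q)-D(\Pi h^q)|\leq C(1+|t_\nu|)^2\rho_1^N.$$
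Take $r'$ so small that $p(s,q)\leq\frac14|\log\rho_1|$ at all these points. By (\ref{gibbs}), $|Z_N(s,q)|\leq C\rho_1^{-N/4}$. The choice $N=\lceil2\log(2+|t_\nu|)/|\log\rho_1|\rceil$ gives the bound.

At $(\delta,\xi)$ the displayed estimate shows that $Z_N\to D(\Pi h^\xi)$. The limit is positive by (\ref{gibbs}), and $\Upsilon=\chi$ at this point.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} \textit{Choice of constants.}
For resonant $\nu$ let $J_\nu=[t_\nu-t_*,t_\nu+t_*]$, where $t_*>0$ is small enough that these intervals are disjoint.

Suppose $t\in J_\nu$ and $|v-v_\nu|\geq r/2$. For small $t_*$ the first coordinate of the frequency has modulus at least $r/4$. So Lemma \ref{away} applies with some $\epsilon_1<\min(r,\delta)/2$ that does not depend on $t_*$ or $\kappa$. Now choose $t_*$ small, and then $\kappa$ much smaller. Put $\tau_0=t_*\sqrt{V_\alpha/2\chi}$. We can arrange that, for all resonant $\nu$:
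\begin{itemize}
\item $|s_\nu(\xi+it)-\delta-iv_\nu|\leq\epsilon_1/2$ for $t\in J_\nu$;
\item $Q(\cdot,\theta_\nu)$ is injective on $|\tau|\leq3\tau_0$, with values within $r'$ of $\xi$, and its image contains the segment $\xi+i[-t_*,t_*]$;
\item the points $\tau_\pm$ with $Q(\tau_\pm,\theta_\nu)=\xi\pm it_*$ lie within $\tau_0/10$ of $\pm\tau_0$;
\item Lemma \ref{quadratic} applies to $\theta_\nu$ under Condition R.
\end{itemize}
For $t\in J_\nu$, the only possible pole of $Z(\cdot,\xi+it)$ in $\re s\geq\delta-\epsilon_1$ is then $s_\nu(\xi+it)$. At distance at least $\epsilon_1/2$ from it, $|Z|\leq C(1+|v|+|t|)^4$.

If $t$ lies in no $J_\nu$, the frequency stays outside a fixed neighbourhood of zero. This is clear under Condition N. Under Condition R it follows from
$$|tc-2\pi\nu|^2=|\theta_\nu|^2+|c|^2(t-t_\nu)^2.$$
For such $t$, Lemma \ref{away} gives the same bound, with no poles, in $\re s\geq\delta-\epsilon_2$ for some $\epsilon_2\in(0,\epsilon_1]$.

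Put $\omega_\nu=iv_\nu+\Omega(\theta_\nu)$. Then $\re\omega_\nu\leq\delta$. Since $\alpha\neq\beta$ under Condition R, for small $\kappa$ the imaginary parts of the $\omega_\nu$ are uniformly separated, and $|\omega_\nu|\asymp1+|t_\nu|$.

\medskip\noindent\textbf{Step 2.} \textit{Smoothing.}
Let $l=\log x$, $y_1=\log a$ and $y_2=\log b$. Write $N(l;y_1,y_2)$ for the number of words with
$$-\log|I_w|\leq l,\qquad y_1\leq\log(\mu(I_w)/|I_w|^\alpha)\leq y_2.$$
We allow the empty word, which changes $N_\alpha(x)$ by at most one.

Let $\varpi$ be a smooth even probability density supported in $[-1,1]$. Put
$$K(z)=\int\varpi(y)e^{zy}\,dy,\qquad G(q)=\int_{y_1}^{y_2}e^{-qy}\,dy.$$
In vertical strips $K$ decays faster than any power, and $G(q)=O((1+|q|)^{-1})$. For $0<\Delta\leq1$ define
$$N_\Delta(l;y_1,y_2)=\iint N(l+\Delta y;\,y_1+\Delta y',\,y_2+\Delta y')\,\varpi(y)\varpi(y')\,dy\,dy'.$$
Then
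\begin{equation}\label{sandwich}
N_\Delta(l-\Delta;y_1+\Delta,y_2-\Delta)\leq N(l;y_1,y_2)\leq N_\Delta(l+\Delta;y_1-\Delta,y_2+\Delta),
\end{equation}
where the left side is read as zero if $y_2-y_1<2\Delta$. With $q=\xi+it$, Laplace inversion in both variables gives
$$N_\Delta=\frac1{2\pi}\int_\R G(q)K(\Delta q)\,\frac1{2\pi i}\int_{\re s=\delta+1}\frac{e^{sl}}{s}K(\Delta s)Z(s,q)\,ds\,dt.$$
Move the inner contour to $\re s=\delta-\epsilon_1$ when $t$ lies in some $J_\nu$, and to $\re s=\delta-\epsilon_2$ otherwise. By Step 1,
\begin{align*}
N_\Delta={}&\sum_\nu\frac1{2\pi}\int_{J_\nu}G(q)K(\Delta q)K(\Delta s_\nu(q))\frac{e^{ls_\nu(q)}}{s_\nu(q)}\mathcal R_\nu(q)\,dt\\
&+O\big(e^{(\delta-\epsilon_2)l}\Delta^{-6}\big),
\end{align*}
where the sum is over resonant $\nu$.

\medskip\noindent\textbf{Step 3.} \textit{Steepest descent.}
In the $\nu$-th integral substitute $q=q_\nu(\tau)=it_\nu+Q(\tau,\theta_\nu)$. By (\ref{morse}), $s_\nu(q)=\omega_\nu-\tau^2$. Define
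\begin{equation}\label{B}
B_{\omega_\nu}(\tau)=\frac1{2\pi i}\,G(q_\nu(\tau))\,\mathcal R_\nu(q_\nu(\tau))\,\partial_\tau Q(\tau,\theta_\nu).
\end{equation}
By Lemma \ref{residue} this is $O(|\omega_\nu|^{-1/2})$ on $|\tau|<2\tau_0$.

Deform the path to the broken line through $\tau_-,-\tau_0,\tau_0,\tau_+$. On the two short segments $\re\tau^2\geq\tau_0^2/2$. Since $\sum_\nu|\omega_\nu|^{-3/2}<\infty$, these segments contribute $O(e^{(\delta-\tau_0^2/2)l})$ in total. What remains is
$$\sum_\nu\int_{-\tau_0}^{\tau_0}\frac{e^{l(\omega_\nu-\tau^2)}}{\omega_\nu-\tau^2}B_{\omega_\nu}(\tau)\,K(\Delta q_\nu(\tau))K(\Delta(\omega_\nu-\tau^2))\,d\tau.$$

The product of the two factors $K$ is $1+O(\min(1,\Delta|\omega_\nu|))$. Moving $l$ by at most $\Delta$ changes $e^{l(\omega_\nu-\tau^2)}$ by $O(e^{\delta l}\min(1,\Delta|\omega_\nu|))$. Moving $y_1$ and $y_2$ by at most $\Delta$ changes $G$ by $O(|\omega_\nu|^{-1}\min(1,\Delta|\omega_\nu|))$. Together these operations change the sum by at most
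$$Ce^{\delta l}\sum_\nu|\omega_\nu|^{-3/2}(\Delta|\omega_\nu|)^{1/4}=O(e^{\delta l}\Delta^{1/4}).$$
The same bound holds for the whole sum if $y_2-y_1<2\Delta$. Take $\Delta=e^{-\epsilon_2l/12}$ and use (\ref{sandwich}). We obtain (\ref{explicit}) with
$$\epsilon=\min(\epsilon_2/48,\ \tau_0^2/2),\qquad\mathcal D_\alpha=\{\omega_\nu:\nu\textrm{ resonant},\ \re\omega_\nu>\delta-\epsilon\}.$$
The terms with $\re\omega_\nu\leq\delta-\epsilon$ have been absorbed in the error. For the same reason, $\epsilon$ may be replaced by any smaller positive number.

\medskip\noindent\textbf{Step 4.} \textit{Continuation.}
For $\re s>\delta$ we have $\zeta_\alpha(s)=s\int_1^\infty N_\alpha(x)x^{-s-1}\,dx$. Insert (\ref{explicit}), and use
$$\frac{s}{z(s-z)}=\frac1{s-z}+\frac1z\qquad\textrm{with }z=\omega-\tau^2.$$
This shows that
$$\zeta_\alpha(s)-\sum_{\omega\in\mathcal D_\alpha}\int_{-\tau_0}^{\tau_0}\frac{B_\omega(\tau)}{s-\omega+\tau^2}\,d\tau$$
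extends holomorphically to $\re s>\delta-\epsilon$. The series converges locally uniformly off the cuts, since its terms are $O(|\omega|^{-3/2})$.

Write the even part of $B_\omega(\tau)$ as $E_\omega(\tau^2)$. The odd part contributes nothing to the integral. For $|s-\omega|<\tau_0^2$, replacing $E_\omega(\tau^2)$ by $E_\omega(\omega-s)$ changes the integral by a holomorphic function. So does extending the range of integration to $\R$. What is left is
$$E_\omega(\omega-s)\int_\R\frac{d\tau}{s-\omega+\tau^2}=\frac{\pi E_\omega(\omega-s)}{(s-\omega)^{1/2}}.$$
Thus $A_\omega(s)=\pi E_\omega(\omega-s)$. Finally, (\ref{morse}), (\ref{B}) and Lemma \ref{residue} give
\begin{equation}\label{constant}
A_\delta(\delta)=\frac{Z_\infty}{\sqrt{2\chi V_\alpha}}\int_a^by^{-\xi-1}\,dy>0.
\end{equation}
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{location}}
\begin{proof}[Proof of Theorem \ref{location}]
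Under Condition N the only resonant index is zero, which proves the first statement.

Assume Condition R. By Lemma \ref{quadratic},
\begin{equation}\label{position}
\delta-\re\omega_\nu\asymp|\theta_\nu|^2,\qquad\im\omega_\nu=(\alpha-\beta)t_\nu+O(|\theta_\nu|).
\end{equation}
So by reducing $\epsilon$ we can make $|\theta_\nu|$ as small as we like for all $\omega_\nu\in\mathcal D_\alpha$.

By Kronecker's theorem, the closure of the line $\R c$ in $\R^k/2\pi\Z^k$ is a torus of dimension $d$. Let $\mathfrak t\subset\R^k$ be its tangent space. Every sufficiently small $\theta_\nu$ lies in $\mathfrak t\cap c^\perp$, which has dimension $d-1$.

If $d=1$, this forces $\theta_\nu=0$. The corresponding $t_\nu$ are exactly the elements of $(2\pi/\ell)\Z$, and $\omega_\nu=\delta+i(\alpha-\beta)t_\nu$.

If $d\geq2$, then $\theta_\nu=0$ only for $\nu=0$. By (\ref{position}), no other point of $\mathcal D_\alpha$ has real part $\delta$. For small $u$, the numbers $t_\nu$ with $|\theta_\nu|\leq u$ are the times at which the flow $t\mapsto tc$ crosses the disc of radius $u$ in $\mathfrak t\cap c^\perp$. The flow is equidistributed in the torus, so these times have density equal to a constant multiple of $u^{d-1}$. Taking $u$ to be suitable constant multiples of $\gamma^{1/2}$ and using (\ref{position}) proves the counting estimate.

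Now let $\mu$ be Bernoulli. Then $\beta=0$, $h=1$, and $e'_w=0$ in (\ref{Dn}). Since $v_\nu=\alpha t_\nu$, the translation of $(s,q)$ by $(iv_\nu,it_\nu)$ leaves $s-\alpha q$ unchanged. It multiplies $z_w$ by
$$\mu(I_w)^{it_\nu}=\exp\Big(i\sum_{j\leq|w|}(\theta_\nu)_{w_j}\Big).$$
By (\ref{Dn}), the translated functional $D$ therefore depends on $\nu$ only through $\theta_\nu$, and does so continuously. The same is true of $\Pi$, $\Upsilon$ and $Q$. Hence $\mathcal R_\nu(q_\nu(0))$ is close to $Z_\infty/\chi$ when $\theta_\nu$ is small. For small $\epsilon$ it is nonzero whenever $\omega_\nu\in\mathcal D_\alpha$.

By (\ref{B}), $A_{\omega_\nu}(\omega_\nu)$ can then vanish only if $G(q_\nu(0))=0$. This requires $q_\nu(0)\neq0$ and $(b/a)^{q_\nu(0)}=1$. In particular it requires $\re q_\nu(0)=0$, which is impossible for small $\epsilon$ if $\xi\neq0$. If $\xi=0$, it excludes only countably many values of $b/a$.
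\end{proof}

\section{Exact asymptotics}
For fractal strings, under suitable hypotheses, Minkowski measurability is equivalent to the absence of nonreal poles on the critical line \cite{LF}. Formula (\ref{explicit}) gives the multifractal counterpart.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, as $x\to\infty$,
$$N_\alpha(x)=\frac{x^{\delta_\alpha}}{\sqrt{\pi\log x}}\Bigg(\sum_{\omega\in\mathcal D_\alpha,\ \re\omega=\delta_\alpha}\frac{A_\omega(\omega)}{\omega}x^{i\im\omega}+o(1)\Bigg).$$
The limit of $x^{-\delta_\alpha}N_\alpha(x)\sqrt{\log x}$ exists if and only if $\zeta_\alpha$ is bounded near every nonreal point of the line $\re s=\delta_\alpha$.
\end{cor}
\begin{proof}
By Laplace's method, the term of (\ref{explicit}) belonging to $\omega$ equals
$$\frac{x^\omega}{\sqrt{\pi\log x}}\Big(\frac{A_\omega(\omega)}\omega+O\big(|\omega|^{-3/2}/\log x\big)\Big),$$
uniformly in $\omega$. The terms with $\re\omega<\delta_\alpha$ are negligible by dominated convergence. By Theorem \ref{location}, the remaining sum is an absolutely convergent Fourier series in $\log x$. It has a limit exactly when $A_\omega(\omega)=0$ for each nonreal $\omega$ occurring in it. This is the condition that $\zeta_\alpha$ be bounded near these points.
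\end{proof}

Under Condition N the explicit formula has a single term. Laplace's method then gives a complete expansion of $x^{-\delta_\alpha}N_\alpha(x)$ in the powers $(\log x)^{-n-1/2}$, $n\geq0$. Because the error is uniform in the window, we may also let the window shrink. For $0<\gamma<\epsilon$, formulas (\ref{explicit}) and (\ref{constant}) give
$$\#\Big\{w:|I_w|\geq\frac1x,\ 1\leq\frac{\mu(I_w)}{|I_w|^\alpha}\leq1+x^{-\gamma}\Big\}\sim\frac{Z_\infty}{\delta_\alpha\sqrt{2\pi\chi V_\alpha}}\,\frac{x^{\delta_\alpha-\gamma}}{\sqrt{\log x}}.$$

For a Bernoulli measure with $d\geq2$ and $\xi_\alpha\neq0$, no finite collection of terms in (\ref{explicit}) gives a power saving. If one did, Step 4 of the proof of Theorem \ref{main} would leave only finitely many singularities in some half plane $\re s>\delta_\alpha-\gamma$. This contradicts Theorem \ref{location}.

\section{Final discussion}
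We end by recording what has not been proved.

The nonlinearity of $\phi$ is essential to the argument, so self-similar measures are not covered. In the exceptional case $\alpha=\beta$ all the numbers $v_\nu$ vanish. The saddle values are then no longer separated, and our summation over them fails. We also assume more smoothness than \cite{Ba}, where $T$ is $C^{1+\epsilon}$ and $\psi$ is H\"older continuous. The extra smoothness is used in Step 1 of Proposition \ref{dolgopyat}.

Under Condition R every singularity of $\zeta_\alpha$ in the strip belongs to $\mathcal D_\alpha$. We have proved the converse only for Bernoulli measures. For other measures the residue at a large resonant frequency is an oscillatory sum, and we do not know whether it can vanish.

Finally, we have made no attempt to find the best $\epsilon$. The largest half plane to which $\zeta_\alpha$ continues with isolated singularities remains unknown.

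\begin{thebibliography}{99}
\bibitem{An} N. Anantharaman, \emph{Precise counting results for closed orbits of Anosov flows}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 33--56.
\bibitem{Ba} S. Baker, \emph{A multifractal zeta function for cookie cutter sets}, arXiv preprint, August 2012.
\bibitem{CO} M. Chow and H. Oh, \emph{Jordan and Cartan spectra in higher rank with applications to correlations}, arXiv:2308.16329.
\bibitem{Do} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998), 357--390.
\bibitem{ELMR} K. E. Ellis, M. L. Lapidus, M. C. Mackenzie and J. A. Rock, \emph{Partition zeta functions, multifractal spectra, and tapestries of complex dimensions}, arXiv:1007.1467.
\bibitem{He} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipschitziens}, Proc. Amer. Math. Soc. 118 (1993), 627--634.
\bibitem{KS} A. Katsuda and T. Sunada, \emph{Closed orbits in homology classes}, Publ. Math. IH\'ES 71 (1990), 5--32.
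\bibitem{LF} M. L. Lapidus and M. van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, Springer, 2006.
\bibitem{LR} M. L. Lapidus and J. A. Rock, \emph{Toward zeta functions and complex dimensions of multifractals}, arXiv:0810.0789.
\bibitem{LM} J. L\'evy V\'ehel and F. Mendivil, \emph{Multifractal and higher-dimensional zeta functions}, Nonlinearity 24 (2011), 259--276.
\bibitem{MO} V. Mijovi\'c and L. Olsen, \emph{Multifractal spectra and multifractal zeta-functions}, arXiv:1307.5009.
\bibitem{Na} F. Naud, \emph{Expanding maps on Cantor sets and analytic continuation of zeta functions}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 116--153.
\bibitem{Ol} L. Olsen, \emph{Multifractal tubes}, arXiv:1307.5223.
\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).
\bibitem{Pe} Ya. Pesin, \emph{Dimension Theory in Dynamical Systems}, University of Chicago Press, 1997.
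\bibitem{PS} V. Petkov and L. Stoyanov, \emph{Spectral estimates for Ruelle transfer operators with two parameters and applications}, arXiv:1409.0721.
\bibitem{PoS} M. Pollicott and R. Sharp, \emph{Asymptotic expansions for closed orbits in homology classes}, Geom. Dedicata 87 (2001), 123--160.
\bibitem{Ru} D. Ruelle, \emph{An extension of the theory of Fredholm determinants}, Publ. Math. IH\'ES 72 (1990), 175--193.
\bibitem{Sh} R. Sharp, \emph{Closed orbits in homology classes for Anosov flows}, Ergodic Theory Dynam. Systems 13 (1993), 387--408.
\end{thebibliography}

\end{document}
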